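\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\def\ol{\overline}
\begin{document}

\title{A direct determination of the $W$-annihilation amplitudes\\
in $D\to V\!P$ decays from $\rho$--$\omega$ interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $W$-annihilation amplitudes $A_{P,V}$ of $D\to VP$ decays have so far been inferred from fits to branching fractions that rely on flavor SU(3). We show that a 5\% symmetry breaking in the color-suppressed amplitudes leaves the Cabibbo-favored fits unable to tell $A_P$ from $A_V$. We then obtain both amplitudes in closed form from $\rho$--$\omega$ interference, with isospin as the only flavor symmetry. The LHCb analysis of $D_s^+\to\pi^-\pi^+\pi^+$ gives $|A_P|=0.263\pm0.009$ and $|A_V|=0.178\pm0.010$ in units of $10^{-6}$, and $\delta_{A_P}-\delta_{A_V}=(12\pm6)^\circ$. The sign of this phase is inaccessible to any fit of branching fractions. The $\omega$ phase that we need is fixed with the help of the published interference fractions, which point to a $90^\circ$ convention offset in its tabulated value. The same method isolates the annihilation amplitude in the Cabibbo-suppressed decay $D^+\to\pi^-\pi^+\pi^+$ and gives $|A'_P/A_P|=0.94\pm0.11$, a test of SU(3) that involves no tree amplitude. We also extract the complex ratio $E_V/C_V$ and predict the interference patterns in $D_{(s)}^+\to K^+\pi^+\pi^-$.
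\end{abstract}

\maketitle

\section{Introduction}

The LHCb Collaboration has observed the $\omega(782)$ in the Dalitz plots of $D_s^+\to\pi^-\pi^+\pi^+$~\cite{LHCbDs} and $D^+\to\pi^-\pi^+\pi^+$~\cite{LHCbD}, where it interferes with the $\rho^0$. These data contain the relative phase of two $D\to VP$ amplitudes, with $V$ a vector and $P$ a pseudoscalar meson. Such decays are commonly analyzed in terms of flavor diagrams~\cite{Chau,BR,CC10}, whose sizes and phases are fitted to branching fractions.

The $W$-annihilation diagrams $A_P$ and $A_V$ are the smallest of these. They were first extracted by Cheng, Chiang and Kuo~\cite{CCK} from a fit to the Cabibbo-favored modes under flavor SU(3). In their preferred solutions the magnitudes have errors of 20--50\% and the phases have errors of about $50^\circ$. The fit has since been updated with better data~\cite{CC19,CC24} and extended to doubly Cabibbo-suppressed modes~\cite{LW}. The factorization-assisted approach~\cite{FAT,FAT25} uses a model parametrization instead. Three limitations persist in the diagrammatic fits. They need SU(3) to separate the annihilation amplitudes from tree amplitudes ten times larger. The Cabibbo-favored fit has many solutions of similar quality~\cite{CC24}. Finally, each solution is degenerate with its complex conjugate.

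In this work we determine $A_P$ and $A_V$ by a method free of these limitations. The two diagrams produce the neutral vector meson as $u\bar u$ and as $d\bar d$, respectively, and $\rho$--$\omega$ interference resolves these two components.

The interference has long served as a phase analyzer~\cite{GFQ}. Its use in heavy-meson decays goes back to Lipkin and to Refs.~\cite{ET,GOT}, and its effect on charm $CP$ asymmetries was studied in Ref.~\cite{GT}. The effect of the mixing on $D\to VP$ rates was included in Ref.~\cite{FAT}. LHCb has itself quoted the complex $\omega/\rho$ production ratio in the $D^+$ decay~\cite{LHCbD}. The mixing formalism below is therefore standard. What is new, to our knowledge, is the determination of the flavor diagrams from it, and the symmetry tests that follow.

The data are collected in Section~\ref{sec:data}, where we also examine a phase convention that matters for the $D_s^+$ result. Section~\ref{sec:form} explains why branching fractions are insufficient and derives the formulas we use. The amplitudes are extracted in Section~\ref{sec:ext}. Predictions are made in Section~\ref{sec:pred}, SU(3) breaking is discussed in Section~\ref{sec:su3}, and we conclude in Section~\ref{sec:conc}.

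\section{Experimental Data}\label{sec:data}

Table~\ref{tab:dalitz} lists the LHCb results that we need, and Table~\ref{tab:br} the branching fractions. Errors are added in quadrature and propagated linearly, and correlations among the inputs are neglected.

\begin{table}[t]
\caption{Results of the default LHCb fits~\cite{LHCbDs,LHCbD}. $F_i$ is a fit fraction and $F_{ij}$ an interference fraction, both in \%. The reference amplitude is $f_2(1270)\pi^+$ for the $D_s^+$ and $\rho^0\pi^+$ for the $D^+$.}
\label{tab:dalitz}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $D_s^+\to\pi^-\pi^+\pi^+$ & $D^+\to\pi^-\pi^+\pi^+$\\ \hline
$\rho$ magnitude, phase & $0.1201\pm0.0085$, $(79.4\pm9.1)^\circ$ & $1$, $0^\circ$\\
$\omega$ magnitude, phase & $0.0400\pm0.0022$, $(-109.9\pm2.4)^\circ$ & $0.0168\pm0.0016$, $(-103.3\pm3.4)^\circ$\\
$f_2$ phase & $0^\circ$ & $-100.9^\circ$\\
$F_\rho$ & $1.04\pm0.16$ & $26.0\pm1.7$\\
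$F_\omega$ & $0.360\pm0.041$ & $0.103\pm0.016$\\
$F_{f_2}$ & $13.69$ & $13.8$\\
$F_{\rho\omega}$ & $+0.128$ & $-0.24$\\
$F_{\omega f_2}$ & $-0.154$ & $+0.046$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Branching fractions, momenta, and amplitudes from Eq.~(\ref{width}) in units of $10^{-6}$. The two $\pi^+\rho^0$ entries are $F_\rho$ times the three-pion branching fractions $(1.08\pm0.04)\%$ and $(3.27\pm0.18)\times10^{-3}$. The other entries are from Refs.~\cite{CC24,PDG}. The lifetimes are $\tau_{D_s}=501.2$~fs and $\tau_{D^+}=1033$~fs.}
\label{tab:br}
\begin{ruledtabular}
\begin{tabular}{lccc}
Mode & ${\cal B}$ & $p_c$ (GeV) & $|a|$\\ \hline
$D_s^+\to\pi^+\omega$ & $(2.38\pm0.15)\times10^{-3}$ & 0.822 & $0.310\pm0.010$\\
$D_s^+\to\pi^+\rho^0$ & $(1.12\pm0.17)\times10^{-4}$ & 0.825 & $0.0663\pm0.0050$\\
$D^+\to\pi^+\rho^0$ & $(8.5\pm0.7)\times10^{-4}$ & 0.767 & $0.613\pm0.026$\\ \hline
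$D_s^+\to K^+\rho^0$ & $(2.2\pm0.3)\times10^{-3}$ & 0.745 & $1.48\pm0.10$\\
$D_s^+\to K^+\omega$ & $(0.99\pm0.15)\times10^{-3}$ & 0.741 & $1.01\pm0.08$\\
$D^+\to K^+\rho^0$ & $(1.9\pm0.5)\times10^{-4}$ & 0.679 & $1.50\pm0.20$\\
$D^+\to K^+\phi$ & $(9.0\pm1.2)\times10^{-6}$ & 0.527 & $0.63\pm0.04$\\
$D^+\to\ol K^{*0}\pi^+$ & $(1.57\pm0.13)\times10^{-2}$ & 0.712 & $0.787\pm0.033$\\
$D_s^+\to\pi^+\phi$ & $(4.50\pm0.12)\times10^{-2}$ & 0.712 & $2.18\pm0.03$
\end{tabular}
\end{ruledtabular}
\end{table}

Apart from a common spin factor, the two resonances contribute to the $\pi^+\pi^-$ $P$ wave as
\begin{equation}
{\cal M}(s)=c_\rho D_\rho(s)+c_\omega D_\omega(s),\qquad
D_V(s)=\frac{1}{s_V-s},\qquad s_V=m_V^2-im_V\Gamma_V .
\label{isobar}
\end{equation}
The quantity of interest is $x\equiv c_\omega/c_\rho$. We use the parameters of Ref.~\cite{LHCbDs}: $m_\rho=775.26$, $\Gamma_\rho=149.1$, $m_\omega=782.65$ and $\Gamma_\omega=8.49$~MeV. LHCb describes the $\rho$ by the Gounaris--Sakurai function~\cite{GS}, which equals $1.092\,D_\rho$ at its peak. If the $\omega$ is described by $D_\omega$, then $x$ is the ratio of the tabulated coefficients divided by $1.092$.

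This reading can be checked against the fit fractions, which do not depend on how a line shape is normalized. Treat the phase-space weight as constant across the resonances and neglect the overlap with the crossed channel. Contour integration gives
\begin{equation}
\int ds\,|D_V|^2=\frac{\pi}{m_V\Gamma_V},\qquad
\int ds\,D_\rho^*D_\omega=\frac{2\pi i}{s_\rho^*-s_\omega},
\end{equation}
and hence
\begin{equation}
\frac{F_\omega}{F_\rho}=17.4\,|x|^2,\qquad
\frac{F_{\rho\omega}}{2\sqrt{F_\rho F_\omega}}=0.451\,\cos(\arg x-5.4^\circ).
\label{ff}
\end{equation}
For the $D^+$, these relations have the solution $x=0.0151\,e^{-i94^\circ}$, while the tabulated coefficients give $0.0154\,e^{-i103^\circ}$. The two agree, and we take their differences, 2\% and $9^\circ$, as the accuracy of Eq.~(\ref{ff}).

For the $D_s^+$, Eq.~(\ref{ff}) gives
\begin{equation}
|x|=0.141,\qquad \arg x=82^\circ\ \ \text{or}\ \ -71^\circ ,
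\label{branches}
\end{equation}
whereas the tabulated coefficients give $0.305\,e^{i171^\circ}$. The latter phase would imply $F_{\rho\omega}=-0.53\%$ instead of $+0.128\%$. The tabulated $\omega$ coefficient thus appears to multiply a line shape that differs from $D_\omega$ by a complex constant.

There is a natural candidate for this constant. In the $D_s^+$ analysis the $\omega$ is convolved with a Gaussian of width $\sigma=2.3$~MeV. The standard form of this convolution is the complex Voigt profile, built from the Faddeeva function $w$. Since $w(z)\to i/(\sqrt\pi z)$ at large $z$,
\begin{equation}
\frac{1}{\sigma\sqrt{2\pi}}\,w\!\left(\frac{\sqrt s-m_\omega+i\Gamma_\omega/2}{\sigma\sqrt2}\right)
\ \xrightarrow{\ \sigma\to0\ }\ \frac{i/\pi}{\sqrt s-m_\omega+i\Gamma_\omega/2}
\simeq-\frac{2im_\omega}{\pi}D_\omega(s).
\label{voigt}
\end{equation}
With masses in GeV the constant is $-0.498\,i$. It turns the tabulated ratio into $x=0.152\,e^{i80.7^\circ}$, which reproduces both the modulus and the first phase in Eq.~(\ref{branches}) without any adjustment. The agreement in modulus improves to 2\% once one includes the smearing of $\int|D_\omega|^2$. This multiplies the integral by $\sqrt\pi\,y\,e^{y^2}{\rm erfc}(y)=0.89$, where $y=\Gamma_\omega/2\sigma$.

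The interference with the $f_2(1270)$ favors the same branch independently. The two analyses use the same spin factors and nearly the same Dalitz region, so their $\omega$--$f_2$ overlap integrals should be similar. In the $D^+$ decay the $\omega$ and the $f_2$ are in phase, and $F_{\omega f_2}/(2\sqrt{F_\omega F_{f_2}})=+0.019$. In the $D_s^+$ decay this ratio is $-0.035$, so the two should be roughly opposite in phase. The branches in Eq.~(\ref{branches}) place the $\omega$ at $161^\circ$ and $8^\circ$ from the $f_2$, respectively, and the first is selected. We therefore use
\begin{equation}
\arg x(D_s^+)=(80.7\pm9.4\pm9)^\circ .
\label{argx}
\end{equation}
The first error is that of LHCb, and the second is the accuracy of Eq.~(\ref{ff}). We stress that the factor in Eq.~(\ref{voigt}) is our inference from the published tables, and does not appear in the description of the line shapes in Ref.~\cite{LHCbDs}. The consequences of the other readings are given in Section~\ref{sec:ext}.

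\section{Formalism}\label{sec:form}

We normalize amplitudes as in Solutions (S) of Ref.~\cite{CCK},
\begin{equation}
\Gamma(D\to VP)=\frac{p_c^3}{8\pi m_V^2}\,|Y|^2\,|a|^2 ,
\label{width}
\end{equation}
and quote them in units of $10^{-6}$. Here $p_c$ is the decay momentum, and $Y$ is one of $Y_{sd}=V_{cs}^*V_{ud}$, $Y_d=V_{cd}^*V_{ud}$, $Y_s=V_{cs}^*V_{us}$ and $Y_{ds}=V_{cd}^*V_{us}$. These are evaluated with $\sin\theta_C=0.22543$. The normalization of Solutions (A) is obtained on multiplying $a$ by $m_D/m_V$. The symbols $T$, $C$, $E$ and $A$ denote the color-allowed, color-suppressed, exchange and annihilation diagrams of Ref.~\cite{CCK}. One prime marks singly, and two primes doubly, Cabibbo-suppressed amplitudes.

Let $a_u$ and $a_d$ be the amplitudes to produce the vector meson as $u\bar u$ and $d\bar d$. We take $\rho^0=(u\bar u-d\bar d)/\sqrt2$, opposite in sign to Ref.~\cite{CCK}, and $\omega=(u\bar u+d\bar d)/\sqrt2$. Then
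\begin{equation}
a_u=\frac{a_\omega+a_\rho}{\sqrt2},\qquad a_d=\frac{a_\omega-a_\rho}{\sqrt2}.
\label{ud}
\end{equation}
The decompositions of Ref.~\cite{CCK} take the form shown in Table~\ref{tab:ud}. In all four charged-meson decays, $a_u$ is an annihilation amplitude alone.

\begin{table}[t]
\caption{The $u\bar u$ and $d\bar d$ components of $D\to P(\rho^0,\omega)$, up to an overall sign in each row. Here $t=\tan\theta_C$ and $Y_d=-Y_s$.}
\label{tab:ud}
\begin{ruledtabular}
\begin{tabular}{lccc}
Decay & CKM factor & $a_u$ & $a_d$\\ \hline
$D_s^+\to\pi^+V$ & $Y_{sd}$ & $A_P$ & $A_V$\\
$D^+\to\pi^+V$ & $Y_d$ & $A'_P$ & $X'\equiv T'_V+C'_P+A'_V$\\
$D_s^+\to K^+V$ & $Y_s$ & $A'_P$ & $-C'_P$\\
$D^+\to K^+V$ & $Y_{ds}$ & $A''_P$ & $T''_V$\\
$D^0\to K_SV$ & $Y_{sd}/\sqrt2$ & $C_V+t^2C''_V$ & $E_V+t^2E''_P$
\end{tabular}
\end{ruledtabular}
\end{table}

As in Ref.~\cite{CCK}, $A_P$ and $A_V$ stand for the complete $u\bar u$ and $d\bar d$ amplitudes of the first row. Any contribution that violates the Okubo--Zweig--Iizuka (OZI) rule, such as $\omega$--$\phi$ mixing~\cite{GR}, is included in both and cancels in their difference. We return to its size in Section~\ref{sec:su3}. Likewise, $A'_P$ includes the difference of the $d$- and $s$-quark penguin contractions, which vanishes in the U-spin limit.

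We first show what the branching fractions leave open. The $D_s^+\to\pi^+\omega$ and $\pi^+\rho^0$ rates fix $|a_\omega|$ and $|a_\rho|$. They allow any value of $|A_P/A_V|$ between $0.65$ and $1.54$, depending on the phase of $a_\rho/a_\omega$. Let us rotate this phase, $a_\rho\to a_\rho e^{i\theta}$. By Eq.~(\ref{ud}),
\begin{equation}
\delta A_P=-\delta A_V=\frac{a_\rho(e^{i\theta}-1)}{\sqrt2},\qquad
|\delta A_{P,V}|\le\sqrt2\,|a_\rho|=0.094 .
\label{blind}
\end{equation}
All Cabibbo-favored rates but two depend on the annihilation amplitudes only through $A_P+A_V$ or $|A_P-A_V|$, and are unchanged. The exceptions are $D_s^+\to\ol K^{*0}K^+$ and $\ol K^0K^{*+}$, with amplitudes $C_P+A_V$ and $C_V+A_P$. They too are unchanged if the color-suppressed amplitudes in these two modes are shifted by $\delta C_P=-\delta A_V$ and $\delta C_V=-\delta A_P$.

These shifts are SU(3)-breaking effects, since the other modes that fix $C_{P,V}$ have a nonstrange spectator. With $|C_P|\simeq2.06$ and $|C_V|\simeq1.77$~\cite{CCK}, they are at most $4.6\%$ and $5.3\%$. A breaking of this size therefore makes every value of $\theta$ fit the Cabibbo-favored rates equally well, including $\theta=\pi$, which interchanges $A_P$ and $A_V$. The expected breaking is several times larger. The argument applies equally to the updated fits~\cite{CC19,CC24}, and more precise rates cannot remove it.

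The missing phase is contained in $x$. Let $g$ be the $\rho\pi\pi$ coupling, $Gg$ the direct $\omega\pi\pi$ coupling, and $\Pi$ the $\omega\to\rho$ transition element. To first order in isospin breaking~\cite{GOT,MOW},
\begin{equation}
{\cal M}=g\,a_\rho D_\rho+g\,a_\omega\,\Pi\,D_\rho D_\omega+Gg\,a_\omega D_\omega .
\end{equation}
The identity $D_\omega-D_\rho=(s_\rho-s_\omega)D_\rho D_\omega$ turns this into
\begin{equation}
{\cal M}=gD_\rho\left[a_\rho+Ga_\omega+\tilde\Pi\,a_\omega D_\omega\right],\qquad
\tilde\Pi\equiv\Pi+G(s_\rho-s_\omega).
\label{mix}
\end{equation}
Applying the identity once more and comparing with Eq.~(\ref{isobar}), we find
\begin{equation}
c_\omega=g\,\zeta\,a_\omega,\qquad c_\rho+c_\omega=g\,(a_\rho+Ga_\omega),\qquad
\zeta\equiv\frac{\tilde\Pi}{s_\rho-s_\omega}.
\label{coef}
\end{equation}
Consequently,
\begin{equation}
r\equiv\frac{a_\rho}{a_\omega}=\frac{\zeta}{x}+\zeta-G,\qquad\quad
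\frac{a_u}{a_d}=\frac{1+r}{1-r}.
\label{master}
\end{equation}
Each value of $x$ gives one value of $a_u/a_d$, so there is no discrete ambiguity. Complex conjugation is not a symmetry of the data either, because the sign of ${\rm Im}\,s_V$ is fixed by causality. No relation between different decays has been used.

The constant $\zeta$ is the ratio of the physical $\omega\pi\pi$ and $\rho\pi\pi$ couplings, and is the same in every process. Its modulus follows from
\begin{equation}
|\zeta|^2=\frac{{\cal B}(\omega\to\pi^+\pi^-)\,\Gamma_\omega}{\Gamma_\rho}\,
\frac{q_\rho^3/m_\rho^2}{q_\omega^3/m_\omega^2},
\end{equation}
where $q_V$ is the pion momentum in the $V$ rest frame. With ${\cal B}(\omega\to\pi^+\pi^-)=(1.53\pm0.12)\%$~\cite{PDG} this gives $|\zeta|=0.029$ for the widths quoted above, and $0.030$ for those of Ref.~\cite{PDG}.

Its phase is measured in $e^+e^-\to\pi^+\pi^-$. The electromagnetic current has $a_u:a_d=2:-1$, and so $a_\omega/a_\rho=+1/3$. Equation~(\ref{mix}) then shows that $\tilde\Pi\simeq3m_\omega^2\epsilon_\omega$, where $\epsilon_\omega$ is the mixing parameter of the pion form factor. The dispersive analysis of Ref.~\cite{CHKS} finds ${\rm Re}\,\epsilon_\omega\simeq+2\times10^{-3}$ and $\arg\epsilon_\omega=(4.5\pm1.2)^\circ$, with a large spread among the data sets. We enlarge the error to $5^\circ$. Since $s_\rho-s_\omega=0.1096\,e^{-i96.0^\circ}~{\rm GeV}^2$, we use
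\begin{equation}
\zeta=(0.030\pm0.002)\,e^{i(100.5\pm5)^\circ},\qquad
\tilde\Pi=3.29\times10^{-3}\,e^{i4.5^\circ}~{\rm GeV}^2 .
\label{zeta}
\end{equation}

The term $G$ in Eq.~(\ref{master}) is an ordinary isospin-breaking correction. Unlike $\zeta$, it is not enhanced by $m_\rho/\Gamma_\rho$, and its natural size is $|\tilde\Pi|/m_\rho^2\simeq0.005$. Isospin breaking at the production vertex is of similar size, as is the effect of the energy-dependent $\rho$ width on the small term $\zeta$. We set $G=0$ and assign an error of $0.015$ to the real and imaginary parts of the $\rho$--$\omega$ amplitude ratio. This allowance is an estimate, not a bound.

\section{Amplitude Extraction}\label{sec:ext}

We begin with $D_s^+\to\pi^+(\rho^0,\omega)$. By Eq.~(\ref{coef}), $\zeta/x=c_\rho/(g\,a_\omega)$. Its modulus is therefore the ratio of the first two amplitudes in Table~\ref{tab:br}, $0.0663/0.310=0.214\pm0.018$. The Dalitz coefficients alone give $|\zeta/x|=0.20\pm0.02$, in agreement. Its phase follows from Eqs.~(\ref{argx}) and (\ref{zeta}), and is $(19.8\pm14)^\circ$. Hence
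\begin{equation}
r=0.214\,e^{i19.8^\circ}+0.030\,e^{i100.5^\circ}=(0.196\pm0.029)+i\,(0.102\pm0.052).
\end{equation}
Inserting $|1+r|=1.200$ and $|1-r|=0.811$ into $A_{P,V}=a_\omega(1\pm r)/\sqrt2$, we obtain our main result:
\begin{equation}
\begin{split}
|A_P|&=0.263\pm0.009,\qquad\quad |A_V|=0.178\pm0.010,\\
|A_P/A_V|&=1.48\pm0.09,\qquad \delta_{A_P}-\delta_{A_V}=(12\pm6)^\circ .
\end{split}
\label{main}
\end{equation}
The errors combine 3.2\% on $|a_\omega|$, 7.6\% on $|c_\rho|$, $14^\circ$ on $\arg(\zeta/x)$, and the isospin allowance. The ratio $|A_P/A_V|$ lies near the upper end of the range allowed by the two rates. The relative phase is positive at the $2\sigma$ level. In the normalization of Solutions (A), the magnitudes are $0.66\pm0.02$ and $0.45\pm0.03$.

Equation~(\ref{main}) depends on the reading of the $\omega$ phase made in Section~\ref{sec:data}. The tabulated phase taken at face value would give $A_P/A_V=1.14\,e^{-i20^\circ}$, but it conflicts with $F_{\rho\omega}$. The second branch of Eq.~(\ref{branches}) would give $0.64\,e^{i7^\circ}$, but it is disfavored by both Eq.~(\ref{voigt}) and the sign of $F_{\omega f_2}$. The remaining extractions in this section do not use the $D_s^+$ data.

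For $D^+\to\pi^+(\rho^0,\omega)$, LHCb has fitted the form (\ref{mix}) directly, with the bracket proportional to $1+\Delta B\,D_\omega$ and $\Delta=3.35\times10^{-3}~{\rm GeV}^2$. The result is $|B|=0.52\pm0.055$ and $\arg B=(158.8\pm3.4)^\circ$~\cite{LHCbD}. Writing $R\equiv a_\omega/a_\rho$, we have
\begin{equation}
R=\frac{\Delta B}{\tilde\Pi}=(0.530\pm0.065)\,e^{i(154.3\pm6.0)^\circ}.
\end{equation}
As a check of Eq.~(\ref{master}), the separate isobar coefficients in Table~\ref{tab:dalitz} give $R=0.51\,e^{i157^\circ}$. A pure $d\bar d$ source would give $R=-1$, and the departure from this value measures the annihilation amplitude. We have $R+1=0.571\,e^{i23.7^\circ}$ and $R-1=1.495\,e^{i171.2^\circ}$, so that $a_{u,d}=a_\rho(R\pm1)/\sqrt2$ yields
\begin{equation}
|A'_P|=0.248\pm0.029,\qquad |X'|=0.649\pm0.040,\qquad
\arg\frac{A'_P}{X'}=(-147\pm8)^\circ .
\label{scs}
\end{equation}
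Thus a Cabibbo-suppressed annihilation amplitude is determined without SU(3), together with its phase relative to the tree-dominated amplitude of the same decay.

The method also applies to $D^0\to K_S\pi^+\pi^-$. The joint BaBar and Belle analysis~\cite{BB} finds $x=0.0388\,e^{i120.7^\circ}$ with Breit--Wigner line shapes and small statistical errors. Equation~(\ref{master}) gives $R=(1.32\pm0.09)\,e^{i(18\pm10)^\circ}$, where the phase error is our allowance for $\arg\zeta$ and the Dalitz model. The modulus agrees with the value $1.35\pm0.08$ implied by the $\ol K^0\omega$ and $\ol K^0\rho^0$ rates~\cite{CC24}. Moreover, $R$ is near $+1$, as it must be for a mostly $u\bar u$ source. Together with the $D^+$ result, this confirms the sign of $\zeta$. From $a_d/a_u=(R-1)/(R+1)$ we find
\begin{equation}
\frac{E_V+t^2E''_P}{C_V+t^2C''_V}=(0.14\pm0.04)+i\,(0.16\pm0.09).
\label{EV}
\end{equation}
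The doubly Cabibbo-suppressed terms are small: for $|E''_P|\simeq|E_P|\simeq1.67$~\cite{CCK}, they shift the ratio from $E_V/C_V$ by about $0.05$.

Table~\ref{tab:comp} compares these results with the two preferred solutions of Ref.~\cite{CCK}. The central value of $|A_P/A_V|$ in Solution (S4) is on the opposite side of unity from ours. Solution (A1) is closer, and its three phases all have the same signs as ours. The interference data therefore favor (A1) as printed over its complex conjugate.

\begin{table}[t]
\caption{Comparison with the central values of the preferred solutions of Ref.~\cite{CCK}. In each of those solutions the signs of all phases can be reversed together, and the primed amplitudes equal the unprimed ones. Our last entry is the central value of Eq.~(\ref{EV}).}
\label{tab:comp}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $|A_P/A_V|$ & $\delta_{A_P}-\delta_{A_V}$ & $|A'_P/X'|$ & $\arg(A'_P/X')$ & $E_V/C_V$\\ \hline
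(A1) & 1.23 & $30^\circ$ & 0.55 & $-127^\circ$ & $0.29\,e^{i60^\circ}$\\
(S4) & 0.73 & $28^\circ$ & 0.32 & $156^\circ$ & $0.14\,e^{-i4^\circ}$\\
This work & $1.48\pm0.09$ & $(12\pm6)^\circ$ & $0.38\pm0.06$ & $(-147\pm8)^\circ$ & $0.21\,e^{i48^\circ}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Predictions}\label{sec:pred}

The state $u\bar u$ is a U-spin singlet. The pairs $(D^+,D_s^+)$ and $(\pi^+,K^+)$ are doublets, and the weak Hamiltonian is a triplet when $V_{cb}^*V_{ub}$ is neglected. A single reduced matrix element therefore gives $a_u$ in the first four rows of Table~\ref{tab:ud}, whether or not the OZI rule holds. Equation~(\ref{ud}) then constrains the two decays with a charged kaon:
\begin{equation}
|R+1|=\frac{\sqrt2\,|A_P|}{|a_\rho|}\simeq0.25
\qquad\text{for }D_s^+\to K^+V\text{ and }D^+\to K^+V .
\label{circle}
\end{equation}
The tree amplitudes, and any SU(3) breaking in them, enter only through the measured $|a_\rho|$. It follows that $\arg R$ is within $15^\circ$ of $180^\circ$, or within $19^\circ$ if U-spin breaking increases $|a_u|$ by 30\%.

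Since $x\simeq\zeta R$, we predict $\arg x\simeq(-80\pm20)^\circ$ in both $D_s^+\to K^+\pi^+\pi^-$ and $D^+\to K^+\pi^+\pi^-$. This is roughly opposite to the phase in $D_s^+\to\pi^-\pi^+\pi^+$. The measured $D_s^+\to K^+\omega$ rate gives $|R|=0.68\pm0.07$, which is $1\sigma$ from the point $R=-0.75$ on the circle (\ref{circle}). We therefore expect $R\simeq-0.7$ in that decay.

Once these two phases are measured, the symmetry can be tested at the next order. The quark-mass difference transforms as $U=1$, $U_3=0$. Its product with the Hamiltonian has components with $U=0$, 1 and 2, and the last cannot connect two doublets. The $U=0$ part contributes equally to the two singly Cabibbo-suppressed decays, and hence with opposite signs after division by $Y_d=-Y_s$. The $U=1$ part has no $U_3=0$ component, and corrects the favored and doubly suppressed amplitudes with opposite signs. The four amplitudes are thus $a(1\pm\alpha)$ and $a(1\pm\beta)$, with $\alpha$ and $\beta$ of first order. Therefore
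\begin{equation}
\frac{|a_u(D^+\to K^+V)|}{|a_u(D_s^+\to K^+V)|}
=\frac{|a_u(D^+\to\pi^+V)|}{|a_u(D_s^+\to\pi^+V)|}
\label{second}
\end{equation}
up to second-order terms. The underlying amplitude relation is of the type found in Ref.~\cite{GrRo}. Interference makes each of its four moduli observable, and the right-hand side is evaluated in the next section.

Finally, a fit of $D_s^+\to\pi^-\pi^+\pi^+$ with the mixing line shape of Ref.~\cite{LHCbD} should give $B=\tilde\Pi/(\Delta\,r)\simeq4.5\,e^{-i23^\circ}$, if the $\omega$ propagator is normalized as in Eq.~(\ref{isobar}). Such a line shape was tried as an alternative in Ref.~\cite{LHCbDs}, but we have used only the default fit. This value of $B$ provides a direct check of Eq.~(\ref{argx}).

\section{SU(3) Breaking Effect}\label{sec:su3}

Because Eqs.~(\ref{main}) and (\ref{scs}) were obtained without SU(3), they can be used to test it. Their ratio is
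\begin{equation}
|A'_P/A_P|=0.94\pm0.11 ,
\label{test}
\end{equation}
or $0.89\pm0.11$ in the normalization of Solutions (A). No tree amplitude enters this comparison. The modulus of the $u\bar u$ annihilation amplitude respects U-spin within the present error of about 10\%.

A second test involves the phases. In the symmetry limit, $X'-A_V=T_V+C_P$, which is the amplitude of $D^+\to\ol K^{*0}\pi^+$. Take $X'$ real and positive. Equations~(\ref{main}) and (\ref{scs}) then give $\arg A_V\simeq-147.4^\circ-12.1^\circ$, and
\begin{equation}
|T_V+C_P|=\left|0.649-0.178\,e^{-i159.5^\circ}\right|=0.82\pm0.04 .
\end{equation}
The measured value is $0.787\pm0.033$. In the normalization of Solutions (A), the prediction exceeds the measurement by about 20\%, a typical size for SU(3) breaking. In either case the annihilation term is needed with the destructive sign found here, or is at least consistent with it at that level.

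The symmetry does not work for every annihilation amplitude. With ideal $\omega$--$\phi$ mixing, the $D^+\to K^+\phi$ amplitude is $A''_V$, in which the quark pair created from the vacuum is $s\bar s$. Table~\ref{tab:br} gives $|A''_V|=0.63\pm0.04$, which is $3.5$ times our $|A_V|$.

Nonideal mixing accounts for only part of this difference. Let $\omega$ contain $-\delta\,s\bar s$ and $\phi$ contain $\delta\,(u\bar u+d\bar d)/\sqrt2$, with $|\delta|\simeq3.3^\circ$~\cite{GR}. Denote the amplitudes for ideal mixing by a bar. To first order in $\delta$, with SU(3) otherwise exact,
\begin{equation}
A_{P,V}=\bar A_{P,V}-\frac{\delta\,T_V}{\sqrt2},\qquad
A''_V=\bar A_V+\frac{\delta\,(T_V+\bar A_P)}{\sqrt2}.
\end{equation}
The first relation shows that the mixing contributes a common term of modulus $0.09$ to $A_P$ and $A_V$. This must be kept in mind when Eq.~(\ref{main}), or any of the earlier fits, is compared with a dynamical calculation. The two relations together imply
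\begin{equation}
|A''_V|\le|A_V|+\frac{|\delta|}{\sqrt2}\left(2|T_V|+|A_P|\right)=0.37 ,
\end{equation}
which is well below the measured value. The $D^+\to K^+\phi$ decay therefore requires a further large symmetry breaking, and should not be used to fix $A_V$.

\section{Conclusions}\label{sec:conc}

Fits to the Cabibbo-favored $D\to VP$ branching fractions separate $A_P$ from $A_V$ only if SU(3) holds to better than about 5\% in the color-suppressed amplitudes. We have replaced this assumption by a measured phase. Through Eq.~(\ref{master}), $\rho$--$\omega$ interference gives both amplitudes and their signed relative phase in closed form, with isospin as the only flavor symmetry. The present data determine the magnitudes to 3\% and 6\% and the relative phase to $6^\circ$, with $|A_P|$ about one and a half times $|A_V|$.

These numbers rest on the LHCb isobar description of the $\rho$ and on our reading of the $\omega$ phase convention in the $D_s^+$ analysis. That reading is supported by the tabulated magnitudes and by two interference fractions, and a confirmation by the collaboration would be valuable. The determination of $A'_P$ from the $D^+$ decay and the ratio in Eq.~(\ref{EV}) are independent of it.

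The $u\bar u$ annihilation amplitudes of the $D^+$ and $D_s^+$ agree in modulus to about 10\%, whereas $D^+\to K^+\phi$ shows a large symmetry breaking. Measurements of the $\omega$ phase in the two $K^+\pi^+\pi^-$ Dalitz plots would test Eqs.~(\ref{circle}) and (\ref{second}).

\end{document}
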